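\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{propn}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\ad}{ad}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\gt}{{\widetilde{\g}}}
\newcommand{\rhot}{{\tilde{\rho}}}
\newcommand{\mut}{{\tilde{\mu}}}
\newcommand{\res}{{\downarrow}}

\begin{document}
\title[A short proof of tensor factorization]
{A short proof of tensor factorization for Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walia proved that, for a $d$-embedding $\g\subset\gt$ of augmented
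symmetrizable Kac-Moody algebras, the representation $V(\rhot)$
restricts to a tensor product of $V(\rho)$ and reduced spin
representations. We give a short proof, which includes the construction
of the factors. It rests on two elementary observations. Integrability
of a spin representation can be read off from its weights by reflecting
the grading element $d$. An integrable representation can be recognized
from its character, even if the character is known only up to a shift.
As a result no highest weight has to be computed, and no functorial
property of $\Spin$ is needed.
\end{abstract}
\maketitle

\section*{Introduction}

An irreducible representation of a Lie algebra $\gt$ may become a tensor
product when it is restricted to a subalgebra $\g$. Walia \cite{W} found
a general instance of this for symmetrizable Kac-Moody algebras: if the
adjoint representation splits as
$\gt\cong\g\oplus\p_1\oplus\p_2\oplus\cdots$ with each $\p_j$
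orthogonal, then
$$V(\rhot)\res^{\gt}_{\g}\;\cong\;
V(\rho)\otimes\Spin_0(\p_1)\otimes\Spin_0(\p_2)\otimes\cdots.$$
The purpose of this paper is to simplify the proof.

In finite dimensions the result goes back to Kostant \cite{Ko} and
Panyushev \cite{P}; see \cite{NP} for an application to branching.
Infinite-dimensional spin representations are treated in \cite{KP} and
\cite{PS}, and the spin module of the adjoint representation of a
symmetrizable Kac-Moody algebra is studied in \cite{M}. We use the
following notation.
\begin{itemize}
\item $V(\lambda)$ is the irreducible representation of highest weight
$\lambda$, and $\rho$ is a weight equal to $1$ on every simple coroot.
\item $V^{(\beta)}$ is the $\beta$-weight space of $V$.
\item A tilde marks objects attached to $\gt$, and $\res$ denotes
restriction to $\g$.
\item $E(V)=\prod_{\beta(d)<0}(1+e^{\beta})^{\dim V^{(\beta)}}$, where
$d$ is the grading element.
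\end{itemize}

The character of $V(\rho)$ is $e^\rho E(\g)$, and $E$ turns direct sums
into products. This is the motivation given in \cite{W}, and in finite
dimensions such character identities settle the matter
\cite[\S2]{P}. In general there are two obstacles. The highest weight of
a spin representation is formally a divergent half sum of weights, and
characters determine representations only once integrability is known.
Walia constructs $\Spin$ through a central extension of an algebra of
infinite matrices, and proves integrability by expanding high powers of
a root vector. He then builds intertwiners for $\Spin$ of a direct sum,
computes the highest weight of $\Spin_0(\g)$, and checks compatibility
with restriction.

We replace these steps by two observations.
\begin{enumerate}
\item The reflected grading element $s_i(d)$ is bounded above on the
spin representation, and the $i$th negative simple root vector raises
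it. So this root vector acts locally nilpotently.
\item If $M$ is integrable and bounded above, and
$\Char M'=e^\nu\Char M$, then $M'$ is automatically integrable and $\nu$
automatically vanishes on the coroots. So $M'$ is $M$ tensored with a
one-dimensional representation.
\end{enumerate}
The first gives the factors, and the second turns the identity for $E$
into the theorem.

The statements are in \S\ref{MR}, the spin construction is in
\S\ref{Con}, and the proofs are in \S\ref{Proofs}. We indicate the ideas
taken from \cite{W} where they occur, but assume none of its results.

\section{Main results}\label{MR}

\subsection{Background on Kac-Moody algebras}

Let $\g_1$ be the Kac-Moody algebra of a symmetrizable generalized
Cartan matrix $(a_{ij})$. Following \cite{W}, an \emph{augmented
symmetrizable Kac-Moody algebra} is $\g=\g_1$ or $\g=\g_1\oplus\C d$,
together with an element $d$ of its Cartan subalgebra $\h$ such that
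$\alpha_i(d)\in\Z_{>0}$ for all simple roots $\alpha_i$. In the second
case $d$ differs from an element of $\g_1$ by a central element, so the
theory in \cite{K} applies in both cases. The algebra
$\g=\n_-\oplus\h\oplus\n_+$ is generated by the abelian algebra $\h$ and
elements $X_{\pm i}$, with defining relations
\begin{equation}\label{rel}
\begin{gathered}
{[H,X_{\pm i}]}=\pm\alpha_i(H)X_{\pm i}\quad(H\in\h),\qquad
[X_i,X_{-j}]=\delta_{ij}\alpha_i^\vee,\\
\ad(X_{\pm i})^{1-a_{ij}}X_{\pm j}=0\quad(i\ne j).
\end{gathered}
\end{equation}
The simple roots are linearly independent, and so are the simple coroots
$\alpha_i^\vee$. We write $s_i$ for the simple reflections.

All representations are direct sums of weight spaces. The \emph{degree}
of a weight $\beta$ is $\beta(d)$.

\begin{defn}
A representation of $\g$ is
\begin{itemize}
\item \emph{integrable} if all $X_{\pm i}$ act locally nilpotently;
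\item \emph{orthogonal} if it has a non-degenerate invariant symmetric
bilinear form;
\item \emph{$d$-finite} if its nonzero weights have nonzero integer
degrees and its part of each degree is finite-dimensional;
\item \emph{$d$-bounded} if, for each real $r$, its weight spaces with
$\operatorname{Re}\beta(d)\ge r$ span a finite-dimensional space.
\end{itemize}
\end{defn}

The \emph{adjoint representation} is the action on $\g_1$; as in
\cite{W} it is also written $\g$. It is integrable, orthogonal and
$d$-finite. Each $V(\lambda)$ is $d$-bounded. The class of $d$-bounded
representations is closed under tensor products, and characters multiply.

If $\nu\in\h^*$ vanishes on all $\alpha_i^\vee$, there is a
one-dimensional representation $\C_\nu$ of weight $\nu$. We call
tensoring with it a \emph{twist}. Note that $V(\rho)$ is specified only
up to a twist.

We use three standard facts. An \emph{$i$-string} of a representation
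$M$ is a subspace $\bigoplus_{k\in\Z}M^{(\beta+k\alpha_i)}$.
\begin{enumerate}
\item[(F1)] \cite[Proposition 3.6]{K}. A representation with
finite-dimensional weight spaces is integrable if and only if all its
strings are finite-dimensional. The weights of an $i$-string then form
an unbroken progression that is stable under $s_i$.
\item[(F2)] \cite[\S10.4]{K}. Let
$A_\mu=\sum_w\operatorname{sign}(w)e^{w\mu}$, summed over the Weyl
group. For $\lambda$ dominant integral,
$$\Char V(\lambda)=A_{\lambda+\rho}/A_\rho,\qquad
A_\rho=e^\rho\prod_{\alpha>0}(1-e^{-\alpha})^{\dim\g^{(\alpha)}}.$$
\item[(F3)] \cite[Theorem 10.7]{K}. An integrable representation in
category $\mathcal O$ is a direct sum of representations $V(\lambda)$
with $\lambda$ dominant integral.
\end{enumerate}
Let $\chi\mapsto\chi^{(2)}$ be the substitution
$e^\beta\mapsto e^{2\beta}$. Since $A_{2\mu}=A_\mu^{(2)}$, fact (F2)
gives
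\begin{equation}\label{char}
\Char V(\rho)=e^\rho E(\g),\qquad
\Char V(2\mu+\rho)=(\Char V(\mu))^{(2)}\Char V(\rho)
\end{equation}
for $\mu$ dominant integral.

Now let $M$ be $d$-bounded and integrable. For each $v\in M$ the space
$U(\n_+)v$ is finite-dimensional, so $U(\g)v$ lies in $\mathcal O$. Thus
the conclusion of (F3) holds for $M$. The only dominant exponent in
$A_{\lambda+\rho}$ is $\lambda+\rho$, so by (F2)
\begin{equation}\label{mult}
M\cong\bigoplus_{\lambda\text{ dominant}}V(\lambda)^{\oplus n_\lambda},
\qquad
n_\lambda=\text{coefficient of $e^{\lambda+\rho}$ in }A_\rho\Char M.
\end{equation}

\subsection{Factorization theorems}

An inclusion $\g\subset\gt$ of augmented algebras is a
\emph{$d$-embedding} if they have the same element $d$, if
$\h\subset\widetilde\h$, and if every positive root of $\g$ is the
restriction of a positive root of $\gt$. The adjoint representation of
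$\gt$ is then $d$-finite over $\g$, and so are its direct summands.

The reduced spin representation $\Spin_0(V)$ is defined in \cite{W} for
integrable $V$. Integrability of the $\p_j$ is therefore implicit in the
statement given there, and we make it explicit; Proposition \ref{p2}
shows that it matters only for the existence of the factors. Like
$V(\rho)$, the representation $\Spin_0(V)$ is specified up to a twist,
which is the parameter $\psi$ of \cite{W}. Its part of highest degree is
a line, whose weight we call the \emph{top weight}. Infinite tensor
products are explained in \S\ref{Props}.

\begin{thm}[Walia]\label{t1}
Let $\g\subset\gt$ be a $d$-embedding, and suppose that
$\gt\res\cong\g\oplus\p_1\oplus\p_2\oplus\cdots$ with each $\p_j$
orthogonal and integrable. Let $W_j=\Spin_0(\p_j)$ have top weight
$\Lambda_j$. Then $\nu=\rhot|_\h-\rho-\sum_j\Lambda_j$ vanishes on the
coroots of $\g$. After one factor is twisted by $\C_\nu$, so that $\nu$
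becomes $0$, we have
$$V(\rhot)\res\;\cong\;V(\rho)\otimes W_1\otimes W_2\otimes\cdots.$$
\end{thm}

\begin{thm}[Walia]\label{t2}
In the setting of Theorem \ref{t1}, with $\nu=0$, let $\mut$ be a
dominant integral weight of $\gt$. Then
$V(\mut)\res\cong\bigoplus_kV(\mu_k)$ with each $\mu_k$ dominant
integral, and
$$V(2\mut+\rhot)\res\;\cong\;
\Bigl(\bigoplus_kV(2\mu_k+\rho)\Bigr)\otimes W_1\otimes W_2\otimes\cdots.$$
\end{thm}

Both theorems come from the following lemma.

\begin{lemma}\label{l1}
Let $M\neq0$ be $d$-bounded and integrable. Let $M'$ be any
representation with $\Char M'=e^\nu\Char M$ for some $\nu\in\h^*$. Then
$\nu$ vanishes on the coroots and $M'\cong\C_\nu\otimes M$.
\end{lemma}

\subsection{Properties of $\Spin$}\label{Props}

In \S\ref{Con} we attach to a $d$-finite orthogonal representation $V$ a
module $S$ for its Clifford algebra, on which $v\in V$ acts by an
operator $c(v)$. We need only the following facts about it.

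\begin{propn}\label{p1}
Let $V$ be $d$-finite and orthogonal, and let $m=\dim V^{(0)}$.
\begin{enumerate}
\item There is an action $Y\mapsto\hat Y$ of $\g$ on $S$, unique up to a
twist, such that
\begin{equation}\label{cov}
[\hat Y,c(v)]=c(Yv)\qquad(v\in V).
\end{equation}
This representation, denoted $\Spin(V)$, is $d$-bounded. Its character
is $2^{\lfloor m/2\rfloor}e^\Lambda E(V)$ for some $\Lambda\in\h^*$.
\item If $V$ is integrable, so is $\Spin(V)$. It is then the direct sum
of $2^{\lfloor m/2\rfloor}$ copies of an integrable representation
$\Spin_0(V)$ with character $e^\Lambda E(V)$.
\item If $V$ has no weight with $|\beta(d)|\le\max_i\alpha_i(d)$, we may
take $\Lambda=0$. The vector $1\in S$ is then invariant.
\end{enumerate}
\end{propn}

Since $\gt$ is $d$-finite, part (3) applies to all but finitely many
$\p_j$. For these we take $\Lambda_j=0$, and $W_j=\Spin(\p_j)$ contains
the invariant vector $1$. The infinite product
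$W=W_1\otimes W_2\otimes\cdots$ is the direct limit of the finite
products along the maps $w\mapsto w\otimes1$. One may instead collect
the tail into a single factor
$\Spin_0(\p_{k+1}\oplus\p_{k+2}\oplus\cdots)$, as is also done in
\cite{W}; that version is Theorem \ref{t1} for a finite decomposition.

\begin{remark}
Without integrability $\Spin_0(V)$ need not exist. Take
$\g=\mathfrak{sl}_2$, $d=\alpha_1^\vee/2$ and $V=M\oplus M^*$, where $M$
is the Verma module of highest weight $0$ and $M^*$ is its graded dual.
Then $m=2$ and $\Spin(V)=\wedge^\bullet M$. The operator $X_{-1}$ has
rank one on the zero weight space, so $\Spin(V)$ is not a sum of two
isomorphic representations.
\end{remark}

The next statement is a supplement, and the proofs of the theorems do
not use it. It shows that Theorem \ref{t1} holds whenever its right-hand
side has a meaning.

\begin{propn}\label{p2}
In Theorem \ref{t1}, integrability of the $\p_j$ may be replaced by the
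assumption that $\Spin(\p_j)\cong W_j^{\oplus2^{\lfloor m_j/2\rfloor}}$
for some representations $W_j$, where $m_j=\dim\p_j^{(0)}$.
\end{propn}

\section{The Spin construction}\label{Con}

Let $V$ be $d$-finite with invariant form $Q$. The form pairs
$V^{(\beta)}$ perfectly with $V^{(-\beta)}$, and all other pairs of
weight spaces are orthogonal. Write $V=V_-\oplus V_0\oplus V_+$
according to the sign of the degree, so that $V_0=V^{(0)}$. Let $S_0$ be
a simple module for the Clifford algebra $C(V_0)$. It has dimension
$2^{\lfloor m/2\rfloor}$. Put
$$S=\wedge^\bullet V_-\otimes S_0 .$$
Let $c(v)$ be exterior multiplication by $v$ if $v\in V_-$, and
contraction with $2Q(v,\cdot)$ if $v\in V_+$. If $v\in V_0$, let $c(v)$
act on $\wedge^pV_-\otimes S_0$ as $(-1)^p\otimes v$. Then
$$c(u)c(v)+c(v)c(u)=2Q(u,v)\qquad(u,v\in V).$$

Given $\Lambda\in\h^*$, let $H\in\h$ act on $S$ by the operator $\hat H$
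which is the sum of its natural action on $\wedge^\bullet V_-$ and the
scalar $\Lambda(H)$. Choose a basis $(v_a)$ of $V$ consisting of weight
vectors, with dual basis $(v^a)$. For $X=X_{\pm i}$ we use the classical
quadratic expression (compare \cite{KP})
\begin{equation}\label{quad}
\hat X=\frac14\sum_a c(Xv_a)\,c(v^a).
\end{equation}
No normal ordering is needed, because $X$ has nonzero degree.

\begin{lemma}\label{l2}
\begin{enumerate}
\item An operator on $S$ that commutes with all $c(v)$ is a scalar.
\item On each vector of $S$ the sum \eqref{quad} is finite. The operator
$\hat X_{\pm i}$ shifts weights by $\pm\alpha_i$, and \eqref{cov} holds
for $Y=X_{\pm i}$ and for $Y\in\h$.
\end{enumerate}
\end{lemma}

The representation $\Spin(V)$ of \cite{W} lives on this same Clifford
module, with $S_0$ written as an exterior algebra and the Clifford
generators relabelled by $e_i\leftrightarrow e_{-i}$. Its action
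satisfies \eqref{cov}. By the uniqueness in Proposition \ref{p1}(1), it
agrees with ours up to a twist.

\section{Proofs}\label{Proofs}

\subsection{Proof of Lemma \ref{l1}}
The strings of $M'$ have the same dimensions as those of $M$, so $M'$ is
integrable by (F1). On any finite-dimensional $i$-string the commutator
$\alpha_i^\vee=[X_i,X_{-i}]$ has trace zero. Take an $i$-string of $M$
of dimension $N>0$. On the corresponding string of $M'$ the trace of
$\alpha_i^\vee$ is larger by $N\nu(\alpha_i^\vee)$, so
$\nu(\alpha_i^\vee)=0$. Now $M'$ and $\C_\nu\otimes M$ are $d$-bounded
and integrable with the same character. They are isomorphic by
\eqref{mult}.\qed

\subsection{Proof of Lemma \ref{l2}}
(1) Such an operator preserves the common kernel of $c(V_+)$, which is
$1\otimes S_0$. It is a scalar there by Schur's lemma, and
$1\otimes S_0$ generates $S$.

(2) Each $c(v)$ shifts weights by the weight of $v$. This gives
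\eqref{cov} for $Y\in\h$, and shows that each term of \eqref{quad}
shifts weights by the weight of $X$. The degrees of $Xv_a$ and $v^a$ add
up to $\pm\alpha_i(d)\neq0$, so $c(Xv_a)$ and $c(v^a)$ anticommute. A
given vector of $S$ is killed by $c(v)$ for all $v$ of large degree, and
for all but finitely many $a$ one of $Xv_a$, $v^a$ has large degree.
Hence the sum is finite on that vector. Finally, by the Clifford
relations and the invariance of $Q$,
\[
[\hat X,c(v)]=\frac12\sum_a\bigl(Q(v^a,v)\,c(Xv_a)-Q(Xv_a,v)\,c(v^a)\bigr)
=c(Xv).
\]
This proves the lemma.\qed

\subsection{Proof of Proposition \ref{p1}}
(1) We check the relations \eqref{rel}, using the idea of
\cite[Lemma 1]{W} that they can fail only by scalars. The first relation
holds by Lemma \ref{l2}(2). By the Jacobi identity, \eqref{cov} passes
from the generators to their iterated brackets. So in each remaining
relation the difference of the two sides commutes with all $c(v)$, and
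is a scalar. A scalar that shifts weights by a nonzero amount is zero.
This leaves only the relations
$[\hat X_i,\hat X_{-i}]=\widehat{\alpha_i^\vee}$. Their left sides do
not involve $\Lambda$, so each holds for exactly one value of
$\Lambda(\alpha_i^\vee)$. As the coroots are linearly independent, some
$\Lambda$ satisfies them all.

By Lemma \ref{l2}(1), two actions satisfying \eqref{cov} differ by a
linear form on $\g$. This form must vanish on commutators, so the
actions differ by a twist. The remaining claims hold because
$\wedge^\bullet V_-$ is $d$-bounded with character $E(V)$.

(2) Fix $i$, and put $a=\alpha_i(d)$ and $d'=s_i(d)=d-a\alpha_i^\vee$.
Then $\alpha_i(d')=-a$, and $\beta(d')=(s_i\beta)(d)$ for all $\beta$.

Only finitely many weights $\beta$ of $V$ satisfy
$\beta(d)<0<\beta(d')$. (The same finiteness appears in
\cite[Proposition 2]{W}, in a formula for $\Lambda$.) Indeed, by (F1)
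the $i$-string through such a $\beta$ runs from $\beta$ to $s_i\beta$ in
steps of degree $a$, so it contains a weight with degree in $[0,a)$.
There are finitely many such weights, and their strings are
finite-dimensional.

Thus $d'$ is positive only on a finite-dimensional part of $V_-$. A
basis vector occurs at most once in an exterior product, so the
eigenvalues of $d'$ on $\wedge^\bullet V_-$ are bounded above. So are
those of $d$. Since $\hat X_{-i}$ raises the eigenvalue of $d'$ by $a$,
and $\hat X_i$ raises that of $d$ by $a$, both act locally nilpotently.

Now \eqref{mult} applies to $\Spin(V)$, and by (1) every $n_\lambda$ is
divisible by $2^{\lfloor m/2\rfloor}$. Dividing the multiplicities by
this number gives $\Spin_0(V)$.

(3) Here $S=\wedge^\bullet V_-$ has no nonzero vector whose degree
differs from that of $1$ by $\pm\alpha_i(d)$. So $\hat X_{\pm i}1=0$,
and therefore $\Lambda(\alpha_i^\vee)=0$. Twist by $\C_{-\Lambda}$.\qed

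\subsection{Proof of Theorem \ref{t1}}
By Proposition \ref{p1}, the product $W=W_1\otimes W_2\otimes\cdots$ is
integrable, with character
$e^{\sum\Lambda_j}\prod_jE(\p_j)=e^{\sum\Lambda_j}E(\bigoplus_j\p_j)$.
In particular it is $d$-bounded. The two algebras share $d$, so $E$
commutes with restriction. By \eqref{char},
$$\Char V(\rhot)\res=e^{\rhot|_\h}E(\gt\res)
=e^{\rhot|_\h}E(\g)\prod_jE(\p_j)
=e^\nu\Char\bigl(V(\rho)\otimes W\bigr).$$
Apply Lemma \ref{l1} with $M=V(\rho)\otimes W$ and
$M'=V(\rhot)\res$.\qed

\subsection{Proof of Theorem \ref{t2}}
We first show that $V(\mut)\res$ is integrable. For dominant integral
$\lambda$, the $\n_-$-module $V(\lambda)$ is the quotient of $U(\n_-)$
by the left ideal generated by the elements
$X_{-i}^{\lambda(\alpha_i^\vee)+1}$ \cite[Corollary 10.4]{K}. Applying
this to $\gt$, we see that for large $N$ the $\widetilde\n_-$-module
$V(\mut)$ is a quotient of $V(N\rhot)\subset V(\rhot)^{\otimes N}$. The
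generators $X_{-i}$ of $\g$ have negative degree, so they lie in
$\widetilde\n_-$. They act locally nilpotently on $V(\rhot)$ by Theorem
\ref{t1}, hence also on $V(\mut)$. The $X_i$ do so because $V(\mut)$ is
$d$-bounded.

So $V(\mut)\res\cong\bigoplus_kV(\mu_k)$ by \eqref{mult}. The rest is
the computation in \cite{W}. By \eqref{char} and Theorem \ref{t1},
\begin{align*}
\Char V(2\mut+\rhot)\res
&=\sum_k(\Char V(\mu_k))^{(2)}\,\Char V(\rho)\,\Char W\\
&=\sum_k\Char V(2\mu_k+\rho)\,\Char W,
\end{align*}
and Lemma \ref{l1} gives the isomorphism.\qed

\subsection{Proof of Proposition \ref{p2}}
Characters no longer determine the representations, so we use the
multiplicativity of Clifford modules, as \cite{W} does, and then cancel
multiplicities.

We may assume that the decomposition is orthogonal for the form $Q$ of
$\gt$. Indeed, the orthogonal sum of the given forms is
$Q(A\,\cdot,\cdot)$ for a self-adjoint $\g$-automorphism $A$. Choosing a
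square root of each eigenvalue defines a square root $B$ of $A$, which
is a polynomial in $A$ on every finite sum of weight spaces. So $B$ is a
self-adjoint $\g$-automorphism, and it carries one form to the other.

Define $T(V)$ as in \S\ref{Con}, with the regular module $C(V_0)$ in
place of $S_0$. That module is a sum of $2^{\lceil m/2\rceil}$ simple
ones, each of which yields $S$ with the action $c$ or $-c$. The sign
does not affect \eqref{quad}, so
$T(V)\cong\Spin(V)^{\oplus2^{\lceil m/2\rceil}}$ as a representation of
$\g$. As a Clifford module $T(V)=C(V)/C(V)V_+$. For an orthogonal sum
this is the $\Z/2$-graded tensor product of the modules of the summands,
and the even operator \eqref{quad} is the sum of the corresponding
operators on the factors. Together with the uniqueness in Proposition
\ref{p1}(1), this gives, up to twists,
$$T(\gt)\res\;\cong\;T(\gt\res)\;\cong\;
T(\g)\otimes T(\p_1)\otimes T(\p_2)\otimes\cdots.$$
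By Proposition \ref{p1}(2), \eqref{char} and Lemma \ref{l1}, the
representation $\Spin_0(\g)$ is a twist of $V(\rho)$, and likewise for
$\gt$. Also $T(\p_j)\cong W_j^{\oplus2^{m_j}}$. Hence, with
$N=2^{\dim\gt^{(0)}}$,
$$\bigl(V(\rhot)\res\bigr)^{\oplus N}\;\cong\;
\bigl(\C_\nu\otimes V(\rho)\otimes W\bigr)^{\oplus N},$$
where the twist $\nu$ is identified by comparing top weights.

It remains to cancel $N$. Every functor from a small category to
finite-dimensional vector spaces is a direct sum of indecomposables with
local endomorphism rings \cite[Theorem 1.1]{BC}. By the
Krull--Remak--Schmidt--Azumaya theorem, the multiplicities of the
summands are determined by the functor. Apply this to the path category
of the quiver with vertex set $\h^*$ and arrows
$X_{\pm i}\colon\beta\to\beta\pm\alpha_i$. Our representations have
finite-dimensional weight spaces, so the multiplicities are finite, and
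we may divide them by $N$.\qed

\begin{thebibliography}{KP}

\bibitem[BC]{BC} M.~B. Botnan and W.~Crawley-Boevey,
\emph{Decomposition of persistence modules},
Proc. Amer. Math. Soc. \textbf{148} (2020), 4581--4596.

\bibitem[K]{K} V.~G. Kac,
\emph{Infinite dimensional Lie algebras}, 3rd ed.,
Cambridge University Press, 1990.

\bibitem[KP]{KP} V.~G. Kac and D.~H. Peterson,
\emph{Spin and wedge representations of infinite-dimensional Lie
algebras and groups},
Proc. Nat. Acad. Sci. USA \textbf{78} (1981), 3308--3312.

\bibitem[Ko]{Ko} B.~Kostant,
\emph{Clifford algebra analogue of the Hopf--Koszul--Samelson theorem,
the $\rho$-decomposition $C(\g)=\operatorname{End}V_\rho\otimes C(P)$,
and the $\g$-module structure of $\wedge\g$},
Adv. Math. \textbf{125} (1997), 275--350.

\bibitem[M]{M} E.~Meinrenken,
\emph{The cubic Dirac operator for infinite-dimensional Lie algebras},
Canad. J. Math. \textbf{63} (2011), 1364--1387.

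\bibitem[NP]{NP} S.~Nadimpalli and S.~Pattanayak,
\emph{A note on branching of $V(\rho)$}, arXiv:2203.05347.

\bibitem[P]{P} D.~I. Panyushev,
\emph{The exterior algebra and ``Spin'' of an orthogonal $\g$-module},
Transform. Groups \textbf{6} (2001), 371--396; arXiv:math/0001161.

\bibitem[PS]{PS} A.~Pressley and G.~Segal,
\emph{Loop groups}, Oxford University Press, 1986.

\bibitem[W]{W} R.~Walia,
\emph{Tensor factorization and Spin construction for Kac-Moody
algebras}, arXiv:0710.5215.

\end{thebibliography}
\end{document}
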